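\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CA}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OX}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}

\title[Hasse-Witt matrices and residues]{Hasse-Witt matrices, periods and unit roots from one residue formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

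\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang, Lian, Yau and Yu that the Hasse-Witt invariant of Calabi-Yau hypersurfaces in a toric variety or a partial flag variety is a truncated period integral. We represent cohomology classes by Laurent polynomials, and compute Frobenius by raising them to the $p$-th power. With ghost components of Witt vectors in place of the $p$-th power, the same argument proves Vlasenko's conjecture on the unit root crystal of a smooth toric hypersurface, without the extra hypothesis under which those authors obtained it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an odd prime $p$, the Hasse invariant of the Legendre curve
\[
y^2=x(x-1)(x-\lambda)
\]
is, up to sign, the truncation at degree $p-1$ of the period ${}_2F_1(\frac12,\frac12;1;\lambda)$. This goes back to Igusa \cite{Igusa}, and Dwork \cite{Dwork} showed that the same series determines the unit root of the zeta function. Adolphson and Sperber \cite{AS} extended the truncation relation to hypersurfaces in $\PP^n$. The main theorem of Huang, Lian, Yau and Yu \cite{HLYY} establishes it for Calabi-Yau hypersurfaces in toric varieties and partial flag varieties. Under a condition at a torus fixed point, they also prove a conjecture of Vlasenko \cite{Vlasenko}, which describes the unit root crystal of a toric hypersurface by the coefficients of powers of its equation.

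We deduce both results from one formula. Fix an open affine space in the ambient variety. A Laurent polynomial that vanishes on the hypersurface $Y$ defines a class in $H^{n-1}(Y,\OX_Y)$, and the coordinates of this class are residues at the origin (Lemma \ref{residue}). The model is Katz's \v Cech computation for $\PP^n$ in \cite[2.3.7]{Katz72}.

Sections \ref{local} and \ref{flag} prove the truncation relation. The proof in \cite{HLYY} dualizes Frobenius to the Cartier operator. For flag varieties it then transports this operator to a Bott-Samelson resolution, and compares two anticanonical divisors there using the canonical bundle and the Picard group of the resolution. We need neither the Cartier operator nor a resolution, because it is enough to know one leading monomial on the open Bruhat cell. That monomial was found by Knutson \cite[Theorem 7]{Knutson}, and we derive it from a one-line recursion.

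Section \ref{frob} proves Vlasenko's conjecture. The proof in \cite{HLYY} follows Katz \cite{Katz85}. It expands logarithmic forms at a point off $Y$, estimates the expansion on the part of smaller slope, and converts expansion coefficients into coefficients of powers by multinomial estimates. We instead write down horizontal classes modulo $p^m$, each carried to the next by Frobenius, whose coordinates are the columns of Vlasenko's matrices. The use of Witt vector cohomology for this purpose follows Stienstra \cite{St87,St91}. Remark \ref{earlier} compares the argument with his work and with \cite{BV1,BV2,Zhang}.

\subsection{Period integral}\label{period}
\begin{enumerate}
\item Let $X$ be a smooth complete toric variety or a partial flag variety $G/P$, of dimension $n\geq2$, with its standard model over $\Z$.
\item Let $Y_0$ be the union of the toric divisors, respectively of the projected Richardson divisors \cite{KLS}. This reduced divisor is the zero scheme of a section $s_0$ of $K_X^{-1}$. We scale $s_0$ to be integral and nonzero modulo every prime, and extend it to a $\Z$-basis $s_0,\dots,s_N$ of $H^0(X,K_X^{-1})$.
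\item The universal section $f=\sum a_is_i$ defines a hypersurface $Y$, and $1/f$ is an $n$-form with a simple pole along $Y$. Where $Y$ is smooth, we write $\omega=\Res_Y(1/f)$ for its Poincar\'e residue.
\item The invariant cycle $\gamma_0\subset X(\CC)-Y_0$ is the compact torus of the open orbit in the toric case. For $G/P$ it is the compact torus of the chart \eqref{lusztig} below. For $f$ near $s_0$ put
\[
I_{\gamma_0}=\frac1{(2\pi\sqrt{-1})^n}\int_{\gamma_0}\frac1f .
\]
Up to a constant, this is the period of $\omega$ that is holomorphic at $s_0$; see \cite{HLZ}.
\end{enumerate}

\subsection{Hasse-Witt matrix}
Reduce modulo a prime $p$ and restrict to the parameters for which $Y$ is smooth. Let $\omega^*$ be the generator of $H^{n-1}(Y,\OX_Y)$ that is Serre dual to $\omega$. The $p$-th power map of $\OX_Y$ induces a $p$-linear operator $F$ on this module. Its $1\times1$ matrix $\HW_p$ is defined by $F\omega^*=\HW_p\,\omega^*$.

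\subsection{Statement of the theorem}

\begin{thm}[{\cite[Theorem 1.2]{HLYY}}]\label{main}
For a suitable orientation of $\gamma_0$ and every prime $p$:
\begin{enumerate}
\item $\HW_p$ is a homogeneous polynomial of degree $p-1$ in $a_0,\dots,a_N$.
\item $I_{\gamma_0}$ is holomorphic at $s_0$ and equals $a_0^{-1}\Pi(a_1/a_0,\dots,a_N/a_0)$, where $\Pi$ is a power series with integer coefficients and constant term $1$.
\item If $\Pi_{<p}$ denotes the part of $\Pi$ of degree at most $p-1$, then
\[
a_0^{1-p}\HW_p\equiv\Pi_{<p}(a_1/a_0,\dots,a_N/a_0)\pmod p .
\]
\end{enumerate}
\end{thm}

The sign of $s_0$ is immaterial: negating all the $s_i$ and reversing $\gamma_0$ changes neither $\HW_p$ nor $I_{\gamma_0}$. Vlasenko's conjecture is stated as Theorem \ref{main2}, and the resulting unit root formula as Corollary \ref{unit}.

\section{Residues and Hasse-Witt matrices}\label{local}

We use the following notation in this section.
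\begin{enumerate}
\item $R$ is a noetherian ring, and $X$ is as in Section \ref{period}, base changed to $R$. Thus $H^i(X,\OX_X)=0$ for $i>0$.
\item $\CA^n\subset X$ is an open affine space defined over $\Z$, with coordinates $x_1,\dots,x_n$. We put $T=\{x_1\cdots x_n\neq0\}$ and $dx=dx_1\wedge\dots\wedge dx_n$. For a Laurent polynomial $q$, we write $\Res_0(q\,dx)$ for its coefficient of $(x_1\cdots x_n)^{-1}$.
\item $Y\subset X$ is a hypersurface smooth over $R$, with ideal sheaf $\cI$ and with equation $g\in R[x]$ on $\CA^n$. Thus $\cI(T)=gR[x^{\pm1}]$. The origin is allowed to lie on $Y$.
\end{enumerate}

Let $\cF$ be any sheaf of abelian groups on $X$. A section over $T$ is a \v Cech cochain of top degree, hence a cocycle, for the cover of $\CA^n-0$ by the $n$ sets $\{x_i\ne0\}$. Following it by the Mayer-Vietoris boundary for $X=\CA^n\cup(X-0)$ gives a map
\[
\kappa\colon \cF(T)\longrightarrow H^{n-1}(\CA^n-0,\cF)\longrightarrow H^n(X,\cF),
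\]
which is natural in $\cF$. By (1), the connecting map $\partial\colon H^{n-1}(Y,\OX_Y)\to H^n(X,\cI)$ is bijective. So each $\varphi\in gR[x^{\pm1}]$ defines a class
\[
c(\varphi)=\partial^{-1}\kappa(\varphi)\in H^{n-1}(Y,\OX_Y).
\]

We need two standard properties of the trace $\Tr\colon H^n(X,K_X)\to R$. For $\Omega\in H^0(X,K_X(Y))$, $c\in H^{n-1}(Y,\OX_Y)$ and $\eta\in K_X(T)$,
\begin{equation}\label{serre}
\langle\Res_Y\Omega,c\rangle=\pm\Tr(\Omega\cdot\partial c),\qquad \Tr\kappa(\eta)=\pm\Res_0\eta .
\end{equation}
The first is the compatibility of Serre duality with adjunction \cite{Conrad}. The second is the residue theorem \cite[Theorem 0.6]{Lipman}. It is needed only over $\Q$, since both sides are $R$-linear and are defined over $\Z$ on monomials. The signs depend only on $n$ and on conventions, and we choose the sign of $\kappa$ so that they cancel.

\begin{lem}\label{residue}
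For $\varphi\in gR[x^{\pm1}]$ and $\Omega\in H^0(X,K_X(Y))$,
\[
\langle\Res_Y\Omega,c(\varphi)\rangle=\Res_0(\varphi\,\Omega).
\]
If $pR=0$, then $Fc(\varphi)=c(\varphi^p)$.
\end{lem}

\begin{proof}
Naturality of $\kappa$ for the multiplication map $\Omega\colon\cI\to K_X$ gives $\Omega\cdot\kappa(\varphi)=\kappa(\varphi\Omega)$, so the formula follows from \eqref{serre}. If $pR=0$, the $p$-th power map is an endomorphism of the sequence of abelian sheaves $0\to\cI\to\OX_X\to\OX_Y\to0$. Hence it commutes with $\partial$ and $\kappa$.
\end{proof}

\begin{cor}\label{cyHW}
Suppose that $pR=0$ and that $Y$ is defined by the anticanonical section $f=g\,(dx)^{-1}$. Then for every $q\in R[x^{\pm1}]$,
\[
\Res_0(g^{p-1}q^p\,dx)=\HW_p\cdot\Res_0(q\,dx)^p .
\]
\end{cor}

\begin{proof}
Take $\Omega=dx/g$ in Lemma \ref{residue}. The class $c(gq)$ equals $\Res_0(q\,dx)\,\omega^*$, and its image under $F$ is $c(g^pq^p)=\Res_0(g^{p-1}q^p\,dx)\,\omega^*$.
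\end{proof}

Order monomials lexicographically with $x_n>\dots>x_1$, and consider the following condition on the chart:
\begin{equation}\label{lead}
s_0=g_0\,(dx)^{-1},\quad\text{where $g_0\in\Z[x]$ has leading term }x_1\cdots x_n .
\end{equation}
For toric $X$, the chart of any maximal cone has $g_0=x_1\cdots x_n$. For $G/P$, Lemma \ref{cell} provides such a chart.

\begin{proof}[Proof of Theorem \ref{main}]
Give $x_j$ the weight $M^j$, where $M>\deg g_0$. By \eqref{lead} we have $g_0=x_1\cdots x_n(1-\varepsilon)$, where every monomial of $\varepsilon\in\Z[x^{\pm1}]$ has negative weight. Expand
\begin{equation}\label{expand}
\frac1{g_0}=\frac{1+\varepsilon+\varepsilon^2+\cdots}{x_1\cdots x_n}.
\end{equation}
This defines $\Res_0(q\,g_0^{-k}dx)$ for any Laurent polynomial $q$, since for reasons of weight only finitely many powers of $\varepsilon$ contribute. Write $f=g\,(dx)^{-1}$ and $g=a_0g_0+h$, where $h$ is linear in $a_1,\dots,a_N$ with coefficients in $\Z[x]$. Then
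\[
\Pi_k=\Res_0\frac{(-h)^k\,dx}{g_0^{k+1}}\in\Z[a_1,\dots,a_N]
\]
is homogeneous of degree $k$, and $\Pi_0=1$.

For large $\tau$ we have $|\varepsilon|<1$ on the torus $\gamma=\{|x_j|=\tau^{M^j}\}$. This torus is homologous to $\pm\gamma_0$ in $X(\CC)-Y_0$: this is clear for toric $X$, and is Lemma \ref{cycle} for $G/P$. When $f$ is near $s_0$, we also have $|h|<|a_0g_0|$ on $\gamma$. Integrating the geometric series term by term gives
\[
I_{\gamma_0}=\frac1{(2\pi\sqrt{-1})^n}\int_\gamma\frac{dx}{a_0g_0+h}=\sum_{k\geq0}a_0^{-k-1}\Pi_k .
\]
This proves (2), with $\Pi=\sum\Pi_k$.

Now work modulo $p$, over an affine open subset of the smooth locus. Apply Corollary \ref{cyHW} with $q$ a sufficiently long partial sum of \eqref{expand}, so that $\Res_0(q\,dx)=1$. Since $(A+B)^{p-1}=\sum_{k<p}A^{p-1-k}(-B)^k$ in characteristic $p$, we obtain
\[
\HW_p=\Res_0\frac{(a_0g_0+h)^{p-1}\,dx}{g_0^{p}}=\sum_{k=0}^{p-1}a_0^{p-1-k}\,\Pi_k .
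\]
This proves (1) and (3).
\end{proof}

\section{Generalized flag varieties}\label{flag}

It remains to supply the chart and to identify the cycle for $X=G/P$. We take $G$ split and simply connected over $\Z$, with opposite Borel subgroups $B\subset P$ and $B^-$. Let $\iota_i\colon SL_2\to G$ correspond to the $i$-th simple root, and put
\[
z_i(x)=\iota_i\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad
y_i(t)=\iota_i\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
Let $w$ be the shortest Weyl group element for which $BwP/P$ is open, and let $(i_1,\dots,i_n)$ be a reduced word for $w$. By the Bruhat decomposition \cite[II.1, II.13]{Jantzen}, the product $z(x)=z_{i_1}(x_1)\cdots z_{i_n}(x_n)$ gives isomorphisms over $\Z$
\[
\CA^n\xrightarrow{\ \sim\ }BwB/B\xrightarrow{\ \sim\ }BwP/P .
\]
This is our chart. The complement of $Y_0$ is the open projected Richardson variety, that is, the image of $(BwB\cap B^-B)/B$; see \cite{KLS}. Therefore, over $\CC$,
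\begin{equation}\label{Y0}
Y_0\cap\CA^n=\{x: z(x)\notin B^-B\}.
\end{equation}

\begin{lem}[cf.\ {\cite[Theorem 7]{Knutson}}]\label{cell}
Up to the sign of $s_0$, this chart satisfies \eqref{lead}.
\end{lem}

\begin{proof}
Let $\rho$ be the sum of the fundamental weights. Let $v$ generate the highest weight space of the Weyl module of highest weight $\rho$ over $\Z$, and let $v^*$ be the linear form giving the coefficient of $v$ in the weight decomposition. Put
\[
\delta_j=v^*\bigl(z_{i_1}(x_1)\cdots z_{i_j}(x_j)\,v\bigr)\in\Z[x_1,\dots,x_j],\qquad\delta_0=1 .
\]
Since $\rho$ takes the value $1$ on each simple coroot, $v$ generates the standard representation of each $\iota_i(SL_2)$. Hence $z_i(x)v=xv+z_i(0)v$, and so
\begin{equation}\label{rec}
\delta_j=x_j\,\delta_{j-1}+(\text{a polynomial in }x_1,\dots,x_{j-1}).
\end{equation}
By induction $\delta_j$ has leading term $x_1\cdots x_j$. In particular $\delta_n$ is squarefree.

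An element of $B^-uB$, with $u$ in the Weyl group, sends $v$ to a nonzero vector of weight $u\rho$ plus vectors of lower weight. As $u\rho=\rho$ only for $u=1$, the coefficient of $v$ is nonzero exactly on $B^-B$. By \eqref{Y0}, $\delta_n$ is therefore a reduced equation of $Y_0\cap\CA^n$, and $s_0$ is a constant multiple of $\delta_n(dx)^{-1}$. The constant is an integer because $\delta_n$ has leading coefficient $1$. It is $\pm1$ because $s_0$ is nonzero modulo every prime.
\end{proof}

The cycle $\gamma_0$ of \cite[Section 3]{HLYY} is the image of $\{|t_1|=\dots=|t_n|=1\}$ under the open embedding
\begin{equation}\label{lusztig}
(\CC^\times)^n\longrightarrow X,\qquad t\longmapsto y_{i_1}(t_1)\cdots y_{i_n}(t_n)P .
\end{equation}

\begin{lem}\label{cycle}
For $M$ and then $\tau$ large, $\gamma=\{|x_j|=\tau^{M^j}\}$ is homologous to $\pm\gamma_0$ in $X(\CC)-Y_0$.
\end{lem}

\begin{proof}
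By \eqref{rec}, the functions $\delta_j/\delta_{j-1}$ identify the open subset $T'=\{\delta_1\cdots\delta_n\ne0\}$ of $\CA^n-Y_0$ with $(\CC^\times)^n$. We show that both cycles generate $H_n(T',\Z)=\Z$. For $\gamma$ this holds because $\delta_j/(x_j\delta_{j-1})$ is close to $1$ on $\gamma$.

For $t\neq0$ we have $By_i(t)B=z_i(\CC)B$. So we can choose $x_1,x_2,\dots$ successively with $y_{i_1}(t_1)\cdots y_{i_j}(t_j)\in z_{i_1}(x_1)\cdots z_{i_j}(x_j)B$. The left side lies in $B^-$, so $\delta_j(x)\neq0$. Thus \eqref{lusztig} embeds $(\CC^\times)^n$ in $T'$. An open embedding of one algebraic torus in another is an isomorphism, so $\gamma_0$ is also a generator.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{exm}
For the Grassmannian $G(2,4)$ and the word $(2,3,1,2)$, we get $g_0=x_2x_3(x_1x_4-x_2x_3)$ and $\varepsilon=x_2x_3/(x_1x_4)$. The divisor $Y_0$ does not have normal crossings at the origin, and the proof does not require it.
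\end{exm}

\begin{rem}
The recursion \eqref{rec} also gives $dx/\delta_n=d\log\delta_1\wedge\dots\wedge d\log\delta_n$. This recovers \cite[Lemma 3.1]{HLYY}, which identifies $1/s_0$ with the logarithmic form of Rietsch \cite{Rietsch}.
\end{rem}

\section{Frobenius matrices of toric hypersurfaces}\label{frob}

We work in the setting of \cite{Katz85}, as does \cite[Section 5]{HLYY}. Let $R$ be the $p$-adic completion of a smooth algebra over the Witt vectors of a perfect field of characteristic $p$, and let $\sigma$ be a lifting of Frobenius to $R$. Let $Y\subset X$ be as in Section \ref{local}, and write $R_m,Y_m$ for the reductions modulo $p^m$. Assume that the Hodge cohomology of $Y/R$ is locally free, and that the Hasse-Witt operator on $H^{n-1}(Y_1,\OX)$ has invertible matrix.

The module $H=H^{n-1}_{DR}(Y/R)$ satisfies
\begin{equation}\label{basechange}
H/p^mH=H^{n-1}_{DR}(Y_m/R_m)=H^{n-1}_{cris}(Y_1/R_m).
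\end{equation}
It carries the Gauss-Manin connection $\nabla$ and the $\sigma$-linear Frobenius $F$. Let $\Fil^1$ be the kernel of the surjection $H\to H^{n-1}(Y,\OX_Y)$. The unit root crystal $U\subset H$ is stable under $F$ and $\nabla$, and
\begin{equation}\label{U}
H=U\oplus\Fil^1,\qquad F(\Fil^1)\subset pH ;
\end{equation}
see \cite[4.1]{Katz73} and \cite{Katz85}.

Let $\Omega_1,\dots,\Omega_r$ be a basis of $H^0(X,K_X(Y))$. The residues $\omega_i=\Res_Y\Omega_i$ form a basis of $H^0(Y,K_Y)$. Let $e_1,\dots,e_r$ be the dual basis of $U\cong H^{n-1}(Y,\OX_Y)$. The Frobenius matrix $\Lambda$, and the connection matrix $C_D$ for a derivation $D$ of $R$, are defined by
\[
Fe_j=\sum_i\Lambda_{ij}e_i,\qquad\nabla_De_j=-\sum_i(C_D)_{ij}e_i .
\]
The sign is that of \cite{HLYY}: in the dual of $U$ one has $\nabla_D\omega_i=\sum_j(C_D)_{ij}\omega_j$.

Now let $X$ be toric, with toric divisors $D_i$. Let $Y$ be defined by a Laurent polynomial $f(t)$ representing a section of $L=\OX(\sum k_iD_i)$, where $k_i\ge1$. Let $u_1,\dots,u_r$ be the interior lattice points of the polytope of $L$, and take
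\[
\Omega_i=\frac{t^{u_i}}{f}\,\frac{dt_1\wedge\dots\wedge dt_n}{t_1\cdots t_n},\qquad
(\alpha_s)_{ij}=\text{the coefficient of $t^{p^su_j-u_i}$ in }f^{p^s-1}.
\]

\begin{thm}[Vlasenko's conjecture]\label{main2}
The matrices $\alpha_s$ are invertible, and
\[
\Lambda=\lim_{s\to\infty}\alpha_{s+1}\,\sigma(\alpha_s)^{-1},\qquad
C_D=\lim_{s\to\infty}D(\alpha_s)\,\alpha_s^{-1}.
\]
\end{thm}

This is \cite[Theorem 5.3]{HLYY}, where it is further assumed that some torus fixed point is not a base point of $L$. We deduce it from the following congruences, which hold for flag varieties as well.

\begin{prop}\label{ghost}
For $\varphi\in gR[x^{\pm1}]$, let $b_s\in R^r$ be the column with entries $\Res_0(\varphi^{p^s}\Omega_i)$. Then for $m\geq1$ and $s\geq2m$,
\[
b_{s+1}\equiv\Lambda\,\sigma(b_s),\qquad D(b_s)\equiv C_D\,b_s\pmod{p^m}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{residue}, $b_k$ is the coordinate vector of $c(\varphi^{p^k})$. We lift these classes to de Rham cohomology.

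Let $W$ denote Witt vectors $y=(y_0,\dots,y_{s+1})$ of length $s+2$. The ghost maps
\[
w_k(y)=y_0^{p^k}+p\,y_1^{p^{k-1}}+\dots+p^ky_k,\qquad k\le s+1,
\]
are additive. They map the exact sequence $0\to W\cI\to W\OX_X\to W\OX_Y\to0$ to the sequence $0\to\cI\to\OX_X\to\OX_Y\to0$. The sheaf $W\OX_X$ is a successive extension of copies of $\OX_X$, so its $H^n$ vanishes. Hence there is a class $\xi\in H^{n-1}(Y,W\OX_Y)$ with $\partial\xi=\kappa\bigl((\varphi,0,\dots,0)\bigr)$. By naturality of $\partial$ and $\kappa$,
\[
w_k(\xi)=c(\varphi^{p^k}).
\]

Let $k\ge m$. Modulo $p^m$, every derivation kills $w_k(y)$. So $w_k$ maps $W\OX_Y$ to the sheaf $\cZ=\mathcal H^0(\Omega^\bullet_{Y_m/R_m})$ of closed functions, which is a subcomplex of the de Rham complex. The image of $\xi$ is thus a class $\eta_k\in H/p^mH$ lifting $c(\varphi^{p^k})$. We claim that
\begin{equation}\label{eta}
\nabla_D\eta_k=0,\qquad F\eta_k=\eta_{k+1}\qquad(m\leq k\leq s).
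\end{equation}

On a \v Cech cocycle of functions, $\nabla_D$ is computed by applying local liftings of $D$ \cite{KO}. These kill $w_k(y)$, which proves the first identity. The operator $F$ comes from an endomorphism of $\Omega^\bullet_{Y_m/R_m}$ in the derived category, given locally by any lifting $\Phi$ of Frobenius compatible with $\sigma$ \cite[\S7]{BO}. It is therefore compatible with the endomorphism of $\cZ$ given locally by $\Phi$. From $\Phi(y_i)\equiv y_i^p\pmod p$ we get
\[
p^i\,\Phi(y_i)^{p^{k-i}}\equiv p^i\,y_i^{p^{k+1-i}}\pmod{p^{k+1}}.
\]
Summing over $i$ gives $\Phi(w_k(y))=w_{k+1}(y)$ on $Y_m$, which proves the second identity.

By \eqref{U} we have $F(H)\subset U+pH$, hence $F^m(H)\subset U+p^mH$. Since $s\geq 2m$, the classes $\eta_s=F^{s-m}\eta_m$ and $\eta_{s+1}$ lie in $U/p^mU$. Their coordinates in the basis $e_i$ can be read off in $H^{n-1}(Y_m,\OX)$, so they are $b_s$ and $b_{s+1}$. In these coordinates, \eqref{eta} for $k=s$ is the assertion.
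\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
After a change of basis of the lattice, $t_1,\dots,t_n$ are the coordinates of the chart of a maximal cone. For $\varphi_j=f/t^{u_j}$, the column $b_s$ is the $j$-th column of $\alpha_s$. As $\alpha_0$ is the identity, the classes $c(\varphi_j)$ form the basis dual to the $\omega_i$. By Lemma \ref{residue}, $\alpha_s$ modulo $p$ is then the matrix of the $s$-th iterate of the Hasse-Witt operator, so $\alpha_s$ is invertible. Proposition \ref{ghost} gives $\alpha_{s+1}\equiv\Lambda\sigma(\alpha_s)$ and $D(\alpha_s)\equiv C_D\alpha_s$ modulo $p^m$ for all $s\geq2m$.
\end{proof}

\begin{rem}
Smoothness of $R$ and local freeness enter only through \eqref{basechange} and \eqref{U}, and the first equality in \eqref{basechange} can be dispensed with. Indeed, let $p^\nu$ kill the $p$-power torsion of $H^n_{DR}(Y/R)$. For $k\ge m+\nu$ the class $\eta_k$ lifts to $Y_{m+\nu}$, so it lies in $H/p^mH\subset H^{n-1}_{DR}(Y_m/R_m)$. The proof then applies for $s\geq2m+\nu$.
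\end{rem}

\begin{rem}\label{earlier}
Vlasenko \cite{Vlasenko} proved by elementary means that the limits exist, with a better rate of convergence; we have not used her congruences. Stienstra used the cocycles $f/t^u$ for projective hypersurfaces in \cite{St87}, and obtained congruence differential equations from Witt vector cohomology in \cite{St91}. The map from Witt vectors to closed functions is classical; see \cite{IR}. The entries of $b_s$ are periods modulo $p^s$ in the sense of Beukers and Vlasenko \cite{BV1,BV2}. For $p>2$, they realize the two limits on a quotient of a completed module of rational functions, using a lifted Cartier operator and a contraction argument. Zhang \cite{Zhang} extends \cite{St87} to toric hypersurfaces and realizes the first limit on the Dieudonn\'e module of a formal group. These last two approaches allow singular hypersurfaces, but each needs a further comparison to reach $U\subset H$. The classes $\eta_k$ lie in $H/p^mH$ from the start.
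\end{rem}

\subsection{Unit roots of Calabi-Yau hypersurfaces and periods}
We return to Theorem \ref{main}, with $X$ toric or $G/P$, and set $a_0=1$ and $a=(a_1,\dots,a_N)$. Let $A\subset\Z_p[[a]]$ be the $p$-adic completion of $\Z_p[a,1/\Pi_{<p}]$. Let $\bar a\in\F_{p^\ell}^N$ define a smooth hypersurface $Y_{\bar a}$ with $\HW_p(\bar a)\ne0$. We keep the assumption of this section that the Hodge cohomology of the family is locally free near $\bar a$.

\begin{cor}[cf.\ {\cite[Theorem 1.5 and Section 6]{HLYY}}]\label{unit}
The series $\theta(a)=\Pi(a)/\Pi(a^p)$ lies in $A$. The $p^\ell$-th power Frobenius has exactly one unit eigenvalue on $H^{n-1}_{cris}(Y_{\bar a})$, namely
\[
\theta(\hat a)\,\theta(\hat a^p)\cdots\theta(\hat a^{p^{\ell-1}}),
\]
where $\hat a$ is the Teichm\"uller lifting of $\bar a$.
\end{cor}

\begin{proof}
Choose a multiple $d\in\Z[a]$ of $\Pi_{<p}$ with $d(\bar a)\neq0$, such that the assumptions of this section hold over the completion $R$ of $\Z_p[a,1/d]$. Let $\sigma(a_i)=a_i^p$, and put
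\[
\beta_s=\Res_0\frac{g^{p^s-1}dx}{g_0^{p^s}}=\sum_k(-1)^k\binom{p^s-1}{k}\Pi_k .
\]
In any finite range of $s$, these are the $b_s$ attached to $\varphi=gq$, for a long enough partial sum $q$ of \eqref{expand}. We have $\beta_0=1$, and $\beta_{s+1}\equiv\Pi_{<p}\,\beta_s^p\pmod p$ by Corollary \ref{cyHW}. So each $\beta_s$ is a unit of $A$. By Proposition \ref{ghost}, $\beta_{s+1}/\sigma(\beta_s)$ converges to $\Lambda$ in $R$. It converges already in $A$, because $A/p^m\to R/p^m$ is injective.

On the other hand, $(-1)^k\binom{p^s-1}{k}$ tends $p$-adically to $1$, so $\beta_s$ tends to $\Pi$ coefficient by coefficient. Hence $\Lambda=\theta$. Finally we specialize at $\hat a$, which commutes with $\sigma$. There $F^\ell$ acts on the line $U$ by the stated product, while $F$ is divisible by $p$ on $H/U$ by \eqref{U}.
\end{proof}

\end{document}
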